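\documentclass[preprint,prb,amsmath,amssymb]{revtex4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{An isoperimetric inequality for the ground state energy of a magnetic Schr\"odinger operator with attractive De\,Gennes boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger operator with constant magnetic field $B$ and De\,Gennes parameter $\gamma<0$ in a planar domain $\Omega$. We prove that the disk is the only maximizer of the ground state energy among all simply connected Lipschitz domains of given area, provided that $\gamma^2|\Omega|$ exceeds a universal constant. This holds for every field from zero up to, and slightly beyond, the one at which the half-plane energy changes sign. The magnetic flux can be arbitrarily large, and no bound on the curvature, perimeter or Lipschitz character of the competitors is required.
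\end{abstract}

\maketitle

\section{Introduction}

Let a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ be the cross section of a superconducting cylinder, placed in an axial field of strength $B\geq0$. In the Ginzburg-Landau theory, the temperature at which the normal state loses its stability is a decreasing function of
\begin{equation}\label{mu}
\mu(\Omega;B,\gamma)=\inf_{u\in H^1(\Omega),\,u\neq0}
\frac{\|(\nabla-iBA_0)u\|^2_{L^2(\Omega)}+\gamma\int_{\partial\Omega}|u|^2}{\|u\|_{L^2(\Omega)}^2},
\qquad A_0(x)=\tfrac12(-x_2,x_1).
\end{equation}
The De\,Gennes parameter $\gamma$ describes the material which surrounds the sample \cite{deGe}. It is negative when this material enhances superconductivity \cite{FiJo}.

Kachmar \cite{Ka} studied the strong field behavior of (\ref{mu}) in a fixed smooth domain, extending the work of Helffer-Morame \cite{HeMo} on $\gamma=0$. The leading term is the half-plane energy $B\,\Theta(\gamma/\sqrt B)$, and the next one involves the curvature of $\partial\Omega$. The function $\Theta$ is increasing and has a single zero $\gamma_*<0$. We put
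$$\beta_*=\gamma_*^{-2}.$$
Numerically, $\gamma_*\approx-0.541$ (cf. Ref.~\onlinecite{HeNi}) and $\beta_*\approx3.42$. For $\gamma<0$, the half-plane energy is non-positive exactly when $B\leq\beta_*\gamma^2$.

Since the shape of the sample matters, one would like to know which cross section of given area is the last to become superconducting. Two conjectures suggest the disk.

For $B=0$ and $\gamma<0$, this is Bareket's conjecture \cite{Ba}. Freitas-Krej\v ci\v r\'\i k \cite{FrKr} proved it in the plane for small $|\gamma|$, and showed that annuli violate it for large $|\gamma|$. It holds for nearly circular domains \cite{FeNiTr}, and when the perimeter is fixed instead of the area \cite{AnFrKr}. The simply connected case is listed as open in the recent survey \cite{Kr}.

For $B>0$ and $\gamma=0$, the question was raised for simply connected domains by Fournais-Helffer \cite{FoHe}. It was answered by Colbois-L\'ena-Provenzano-Savo \cite{CLPS} as long as the ground state of the disk is radial.

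When both $B>0$ and $\gamma<0$, the inequalities of Kachmar-Lotoreichik \cite{KaLo} and Dietze-Kachmar-Lotoreichik \cite{DiKaLo} concern moderate fields, a fixed perimeter and restricted classes of domains.

The asymptotic expansions also point to the disk, because it has the smallest maximal curvature among smooth simply connected domains of given area \cite{PeIo,Pa,PaPo}. However, they compare the disk with one domain at a time, beyond a threshold that depends on that domain. They do not give an isoperimetric inequality for any fixed value of the parameters.

Our main result is such an inequality. We denote by $\Omega^*$ a disk with the same area as $\Omega$.

\begin{thm}\label{main}
There exist universal constants $\beta_1>\beta_*$ and $R_0>0$ with the following property. Let $\Omega\subset\mathbb R^2$ be a bounded simply connected Lipschitz domain, and suppose that
$$\gamma<0,\qquad 0\leq B\leq\beta_1\gamma^2,\qquad \gamma^2|\Omega|\geq\pi R_0^2 .$$
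Then
$$\mu(\Omega;B,\gamma)\leq\mu(\Omega^*;B,\gamma),$$
with equality only if $\Omega$ is a disk.
\end{thm}

There is no restriction on the flux $B|\Omega|$. The ground state of the disk may thus have any angular momentum, and it may be degenerate.

In the semiclassical notation of Ref.~\onlinecite{Ka}, the field is $h^{-1}$ and the De\,Gennes parameter is $h^{\alpha-1}\gamma_0$. Theorem~\ref{main} applies if $\alpha<\frac12$ and $\gamma_0<0$, and if $\alpha=\frac12$ and $\gamma_0\leq-\beta_1^{-1/2}$. The required smallness of $h$ depends on $\Omega$ only through its area.

The two ends of the interval $0\le B\le\beta_*\gamma^2$ correspond to Bareket's problem at large coupling and to the magnetic Steklov problem at large flux. Simple connectivity cannot be dropped \cite{FrKr}. The theorem does not reach the Neumann case $\gamma=0$.

A dilation gives $\mu(\Omega;B,\gamma)=\gamma^2\mu(|\gamma|\Omega;B/\gamma^2,-1)$. From now on we take $\gamma=-1$, denote the field by $\beta$, and write $\mu(\Omega)$ for $\mu(\Omega;\beta,-1)$. We denote by $D(z,R)$ the open disk of center $z$ and radius $R$, and $D_R=D(0,R)$.

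The second theorem is a spectral counterpart of the Pestov-Ionin theorem \cite{PeIo}, according to which a Jordan curve with curvature bounded by $1/R$ encloses a disk of radius $R$. It also shows that almost optimal domains are close to a disk in the Hausdorff sense.

\begin{thm}\label{PI}
The constants $\beta_1$ and $R_0$ can be chosen so that the following also holds. Let $0\le\beta\leq\beta_1$ and $R\geq R_0$, and let $\Omega$ be a bounded simply connected Lipschitz domain with $\mu(\Omega)\geq\mu(D_R)$. Then $\Omega$ contains a disk $D(z_0,R-9\log^2R)$.

If moreover $|\Omega|\leq\pi(R+\Delta)^2$ with $3\log^2R\leq\Delta\leq R/1000$, then $\Omega\subset D(z_0,R+228\Delta)$.
\end{thm}

Since $\partial\Omega$ may be rough at every scale, the usual boundary coordinates are not available. We place the model ground state along an auxiliary Lipschitz graph, defined by an obstacle problem, and we show that every departure of $\partial\Omega$ from this graph is paid for by the attractive boundary term.

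Section~\ref{model} collects the properties of the half-plane and of the disk that we need. Section~\ref{upper} contains the upper bound just described. We deduce Theorem~\ref{PI} from it in Section~\ref{loc}, and Theorem~\ref{main} in Section~\ref{end}.

\section{The model operators}\label{model}

\subsection{The half-plane}

Let $0<\bar\beta\leq\beta_*$. By Section II of Ref.~\onlinecite{Ka}, the lowest eigenvalue of $-\partial_t^2+(q-\bar\beta t)^2$ on $\mathbb R_+$, with the condition $u'(0)=-u(0)$, is minimal at a unique $q=\xi$. Its minimum is $\bar\lambda=\bar\beta\,\Theta(-\bar\beta^{-1/2})\leq0$. Let $\varphi$ be the corresponding eigenfunction with $\varphi(0)=1$. For $\bar\beta=0$ the same holds with $\xi=0$, $\bar\lambda=-1$ and $\varphi=e^{-t}$. We put
$$\bar v=\xi-\bar\beta t,\qquad \bar V(t)=\int_0^t\bar v,\qquad \bar N=\int_0^\infty\varphi^2,\qquad c_0=\frac12-2\int_0^\infty\bar v\bar V\varphi^2 .$$

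\begin{lem}\label{hp}
We have $-\varphi'\geq\varphi$, and $\int_0^\tau\bar v\varphi^2\geq0$ for all $\tau>0$. Moreover,
\begin{gather}
\xi^2=1+\bar\lambda\leq1,\qquad \bar N\leq\tfrac12,\qquad \bar\beta\bar N\leq2\xi,\qquad c_0\geq\tfrac13,\label{hp1}\\
\int_0^\infty\bar v^2\varphi^2=\frac{\bar\lambda\bar N}2+\frac14,\qquad
\int_0^\infty(\varphi+\varphi')^2=\bar N+\frac{\bar\lambda\bar N}2-\frac14\leq\frac14.\label{hp2}
\end{gather}
\end{lem}

\noindent{\bf Proof.} The case $\bar\beta=0$ is explicit, so let $\bar\beta>0$. The minimality of $\xi$ gives $\int\bar v\varphi^2=0$. The function $\vartheta=\varphi'^2+(\bar\lambda-\bar v^2)\varphi^2$ satisfies $\vartheta'=2\bar\beta\bar v\varphi^2$ and vanishes at infinity. Hence $\vartheta(0)=0$, that is, $\xi^2=1+\bar\lambda$.

Since $\bar v$ is decreasing, $\vartheta(\tau)=2\bar\beta\int_0^\tau\bar v\varphi^2\geq0$. As $(-\varphi'/\varphi)'=\vartheta/\varphi^2$, we get $-\varphi'\geq\varphi$ and $\bar N\leq\frac12$. From $\varphi\leq1$ we get $\xi\bar N=\bar\beta\int t\varphi^2\geq\bar\beta\bar N^2/2$.

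Multiplying the equation $\varphi''=(\bar v^2-\bar\lambda)\varphi$ by $\varphi$ and by $2t\varphi'$ gives
$$\int\varphi'^2=1-\int(\bar v^2-\bar\lambda)\varphi^2=\int(3\bar v^2-\bar\lambda)\varphi^2,$$
and (\ref{hp2}) follows.

Finally let $K=\int\vartheta\bar v$. Integrations by parts give $c_0=\frac12+K/\bar\beta$ and $\int\bar v^3\varphi^2=K$. By the definition of $\vartheta$, we then have $\int\bar v\varphi'^2=2K$. Multiplying the equation by $\bar v\varphi$ yields $3K=\xi-\bar\beta/2$, so that $c_0=\frac13(1+\xi/\bar\beta)$.\hfill$\Box$

\subsection{The disk}

If one of the theorems failed for every choice of $\beta_1>\beta_*$ and $R_0$, it would fail along a sequence $(R,\beta,\Omega)$ such that
\begin{equation}\label{seq}
R\to\infty,\qquad\beta\to\bar\beta\in[0,\beta_*],\qquad\mu(\Omega)\geq\lambda:=\mu(D_R).
\end{equation}
We fix a sequence satisfying (\ref{seq}), omit its index, and prove the conclusions for its terms of large rank. The constants $c,C>0$ and the symbols $\mathcal O$, $o$ refer to this sequence and are uniform in all other variables. We set
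$$T=\log^2R,\qquad E(u)=\int_\Omega\left(|(\nabla-i\beta A_0)u|^2-\lambda|u|^2\right)dx-\int_{\partial\Omega}|u|^2 .$$
By (\ref{seq}), $E\geq0$ on $H^1(\Omega)$.

Let $f(r)e^{im\theta}$ be a ground state of $D_R$, with $m\geq0$, $f>0$ on $]0,R]$ and $f(R)=1$. For $r=R-t$ we put $v_0(t)=\beta r/2-m/r$ and $q_0=v_0(0)$. Let $\zeta$ be smooth and non-increasing, equal to $1$ on $]-\infty,\frac12]$, and vanishing exactly on $[1,\infty[$. We define
$$F(t)=\begin{cases}e^{-t},&t\leq0,\\ \zeta(t/T)f(R-t),&t\geq0,\end{cases}
\qquad\sigma=F^2,\qquad N=\int_0^T\sigma,\qquad w=-\frac{F'}F-1\quad(t<T).$$
For real $g$ and $q$, and for $r=R+g-t$, let
\begin{gather*}
v_{g,q}(t)=\frac1r\Big(q(R+g)-\frac\beta2\big((R+g)^2-r^2\big)\Big),\\
e(g,q)=\int_0^T\left(F'^2+(v_{g,q}^2-\lambda)F^2\right)\frac rR\,dt-\frac{R+g}R .
\end{gather*}
Note that $v_{0,q_0}=v_0$.

\begin{lem}\label{disk}
\begin{enumerate}
\item[(i)] We have $\lambda\to\bar\lambda$, $q_0\to\xi$, $F\to\varphi$ in $C^1_{\rm loc}([0,\infty[)$, and $\int_0^T(F^2+F'^2)e^{ct}dt\leq C$.
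\item[(ii)] We have $w\geq-o(1)$, uniformly for $t<T$.
\item[(iii)] There are numbers $e_0=\mathcal O(R^{-\infty})$ and $c_1\to c_0$ such that, for $|g|\leq CT$ and $|q-q_0|\leq C/R$,
$$e(g,q)=e_0+c_1\frac g{R^2}+\mathcal O\Big(\frac{|q-q_0|}R+\frac{g^2}{R^4}\Big).$$
\item[(iv)] We have $\int_0^TF'^2=\frac12+\int_0^Tv_0^2\sigma+\mathcal O(1/R)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} (i) Take a truncation of $\varphi(R-r)e^{in\theta}$ as trial function, with $\beta R/2-n/R=\xi+\mathcal O(1/R)$. This gives $\limsup\lambda\leq\bar\lambda<\bar\beta$. On $H^1_0(D_R)$ the quadratic form is bounded below by $\beta$, and the trace inequality in $D_R$ is uniform in $R\geq1$. Hence $\lambda$ is bounded, and the standard Agmon estimate \cite{Agm,HeMo,Ka} gives
$$\int_0^R\left(f^2+f'^2+v_0^2f^2\right)e^{c(R-r)}\,r\,dr\leq C\int_0^Rf^2\,r\,dr .$$
It follows that $q_0$ is bounded. After normalization, any subsequence of $f(R-\cdot)$ has a non-zero limit point. This limit is an eigenfunction of the half-line problem with parameter $\lim q_0$ and eigenvalue at most $\bar\lambda$. The uniqueness of $\xi$ gives (i).

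(ii) On bounded intervals this follows from (i) and Lemma~\ref{hp}. There is a fixed $t_1$ such that $v_0^2-\lambda\geq1-o(1)$ on $[t_1,R[$. Indeed, $\lambda\to-1$ if $\bar\beta=0$, while $v_0$ is decreasing and tends to $\bar v$ if $\bar\beta>0$.

On $[t_1,R[$ the radial equation shows that $\Lambda=f'/f$ is non-negative, and that $d\Lambda/dt=\Lambda^2+\Lambda/r-(v_0^2-\lambda)$. Fix $\epsilon\in]0,1[$. If $\Lambda\leq1-\epsilon$ at some point of $[t_1,T]$, then for large $R$ the function $\Lambda$ decreases from there at a rate at least $\epsilon/2$ until it becomes negative. This is impossible. The cut-off only increases $w$.

(iii) We have $e(g,q)=(1+g/R)\,\tilde e\big((R+g)^{-1},q\big)$, where
$$\tilde e(k,q)=\int_0^T\Big[(F'^2-\lambda F^2)(1-kt)+\frac{(q-\beta t+\beta kt^2/2)^2}{1-kt}F^2\Big]dt-1 .$$
By (i), the derivatives of $\tilde e$ of order at most two are bounded in the relevant range. The Agmon estimate gives $e_0:=\tilde e(1/R,q_0)=\mathcal O(R^{-\infty})$. The trial functions $F(R-r)e^{i(m\pm1)\theta}$ give $\tilde e(1/R,q_0\mp1/R)\geq0$. Therefore
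\begin{equation}\label{slope}
\partial_q\tilde e(1/R,q_0)=2\int_0^Tv_0\sigma=\mathcal O(1/R).
\end{equation}
Finally, since $2t\bar v+\bar\beta t^2=2\bar V$,
$$\partial_k\tilde e(1/R,q_0)\to-\int_0^\infty t(\varphi\varphi')'+2\int_0^\infty\bar v\bar V\varphi^2=-c_0 .$$
Taylor's formula gives (iii).

(iv) We repeat on $]0,T[$ the two integrations which led to (\ref{hp2}), starting from the radial equation and using (\ref{slope}). The terms due to the curvature are $\mathcal O(1/R)$, and those due to the truncation are $\mathcal O(R^{-\infty})$. Adding the two identities gives (iv).\hfill$\Box$

\section{An upper bound in rough domains}\label{upper}

We use polar coordinates $(r,\theta)$ about an arbitrary origin, and we put
$$y=r-R,\qquad s=R\theta\in\mathbb R/2\pi R\mathbb Z,\qquad J=r/R,\qquad dx=J\,ds\,dy .$$
Vectors are written in the frame $(e_\theta,e_r)$, and $\nu=(\nu_1,\nu_2)$ is the outward normal. Let $|y_0|\leq CT$. Let $U$ be a union of components of $\Omega\cap\{y>y_0-2T\}$ such that $y_0\leq\sup_Uy\leq CT$.

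\subsection{The comparison graph}

For a function $g(s)$, we put $t=g(s)-y$ and we define the slices of $U$ and their mass by
$$S_s=\{t<T:\ (s,g(s)-t)\in U\},\qquad M(s)=\int_{S_s}\sigma(t)\,dt .$$
Since $\sigma$ is decreasing, $M(s)$ decreases when $g(s)$ increases.

From now on, {\it $g$ is the smallest $1$-Lipschitz function such that $g\geq y_0$ and $M\leq N$ almost everywhere.} It exists because the admissible class contains the constant $\sup_Uy$ and is stable under minima and uniform limits. We write $p=g'$.

By the coarea formula, for almost every $s$ the ray at $s$ meets $\partial\Omega$ in finitely many points, transversally. Then $S_s$ is a finite union of intervals $]t_0,t_1[$, and the endpoints $t_1<T$ are the boundary points where $\nu_2<0$. We define
$$M_+(s)=\int_{S_s\cap\{t<0\}}\sigma,\qquad n(s)=\sum_{t_1<T}\sigma(t_1).$$
Suppose that $M_+>0$. Since $M\leq N$, the set $]0,T[\,\setminus S_s$ has mass at least $M_+$. Each of its points lies in the gap which follows some $t_1$. By Lemma~\ref{disk}(ii), this gap has mass at most $\sigma(t_1)/(2-o(1))$. Hence
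\begin{equation}\label{under}
n\geq(2-o(1))M_+ .
\end{equation}

\subsection{The trial function}

Let $a(s)$ be a $C^2$ function and $q$ a number such that
\begin{equation}\label{hyp}
|a'|+|a''|\leq C\sqrt{T/R},\qquad|q-q_0|\leq\frac CR,\qquad\phi_1(2\pi)\in2\pi\mathbb Z,
\end{equation}
where
$$\phi_1(\theta)=\int_0^\theta\Big(\frac\beta2(R+g)^2-q(R+g)\Big)d\theta'.$$
Such a $q$ exists, since the last condition defines an arithmetic progression of step $(1+o(1))/R$. We put
$$\omega=e^{2(g-a)},\qquad d=p-a',\qquad V(t)=\int_0^{\max(t,0)}v_0 .$$
Note that $\omega'=2\omega d$. The trial function vanishes outside $U$, and in $U$ it is
\begin{equation}\label{trial}
u=\rho\,e^{i(\phi_1+\phi_2+\phi_3)},\qquad\rho=e^{g-a}F(t),\qquad\phi_2=a'(s)V(t).
\end{equation}
The factor $e^{g}$ makes $\rho$ close to the exponential trial function of the non-magnetic problem \cite{GiSm}. The phase $\phi_2$ turns the current by the angle $a'$. Phase corrections of this kind are used near corners in Refs.~\onlinecite{BFKR,KaSu}.

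The phase $\phi_3$ limits the current in the part of $U$ which lies beyond the graph. Without it, the velocity $\mathbf v^0=\beta A_0-\nabla(\phi_1+\phi_2)$ is
\begin{equation}\label{vel}
\mathbf v^0=\Big(v-\frac{a''V+a'pV'}J,\ a'V'\Big),\qquad v=v_{g(s),q}(t).
\end{equation}
On each interval $]t_0,t_1[$ of $S_s$ with $t_0<0$, let $\tilde v$ be such that $J\tilde v$ is constant and $v+\tilde v=q$ at $t_0$. Let $\tilde v=0$ elsewhere in $\Omega$. For such an interval, $M\leq N$ forces $t_1<T$, so both its ends lie on $\partial\Omega$. The bounded field $\tilde v\,e_\theta$ is therefore curl free in $\mathcal D'(\Omega)$. As $\Omega$ is simply connected, it equals $-\nabla\phi_3$ for some $\phi_3\in H^1(\Omega)$.

Thus $u\in H^1(\Omega)$, and $|(\nabla-i\beta A_0)u|^2=|\nabla\rho|^2+\rho^2|\mathbf v|^2$ in $U$, with $\mathbf v=\mathbf v^0+\tilde ve_\theta$.

\begin{lem}\label{kin}
For almost every $s$,
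$$\int_{S_s}J|\mathbf v|^2\sigma\leq\int_{S_s\cap\{t>0\}}J|\mathbf v^0|^2\sigma+(2\xi^2+o(1))M_+ .$$
\end{lem}

\noindent{\bf Proof.} Since $\sigma\geq1$ for $t<0$, the set $S_s\cap\{t<0\}$ has length at most $M_+\leq N$. On this set $\mathbf v=(\xi-\bar\beta(t-t_0)+o(1),0)$. The inequality $\bar\beta\bar N\leq2\xi$ gives $|\mathbf v|\leq\xi+o(1)$, so this set contributes at most $(\xi^2+o(1))M_+$.

At most one interval has $t_0<0<t_1$. There $J\tilde v=-(\bar\beta+o(1))|t_0|$ and $|t_0|\leq M_+$. On $]0,t_1[$, the cross term between $\mathbf v^0$ and $\tilde v$ is at most $o(1)M_+$, because $\int_0^{t_1}\bar v\varphi^2\geq0$. Up to another $o(1)M_+$, the square of $\tilde v$ contributes at most
$$\bar\beta^2M_+^2(N-M_+)\leq\tfrac14\bar\beta^2N^2M_+\leq(\xi^2+o(1))M_+ .$$
The lemma follows.\hfill$\Box$

\subsection{The energy estimate}

The divergence theorem, tested with functions of $s$, shows that $\omega M=\int_{S_s}\rho^2dt$ has bounded variation. It also shows that, for every bounded Borel field $Y=(Y_1(s),Y_2(s))$,
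\begin{equation}\label{div}
\int_{\partial U}\rho^2\,Y\cdot\nu=\int\!\!\int_{S_s}\left(Y_1\partial_s\rho^2+Y_2\partial_y(J\rho^2)\right)dt\,ds-\int Y_1\,{\rm D}(\omega M),
\end{equation}
where ${\rm D}$ is the derivative in the sense of measures. We put $W=\omega(N-M)\geq0$.

Let $Z$ be the closed set where at least one of the one-sided limits of $W$ vanishes. On a compact interval disjoint from $Z$, the mass $M$ stays away from $N$. By minimality, $g$ is there the smallest $1$-Lipschitz function above $y_0$ with its end values. Each component of the complement of $Z$ is therefore made of three consecutive pieces, possibly empty: one with $p=-1$, one with $g=y_0$, and one with $p=1$. If $Z$ is empty, then $g\equiv y_0$.

With $J_g=1+g/R$, we choose $Y$ as follows.
\begin{itemize}
\item On $Z$, $Y=(-p,J_g)/\sqrt{J_g^2+p^2}$, with $p=0$ where $g$ is not differentiable. At the points of $Z$ where $W$ jumps we take instead $Y=(\pm\frac45,\frac35)$, with the sign of the jump.
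\item On the open pieces with $p=\mp1$, $Y=(\pm\frac45,\frac35)$.
\item Elsewhere, $Y=0$.
\end{itemize}
Then $|Y|\leq1$ and $|Y_1|\leq\frac45$. We claim that
\begin{equation}\label{side}
\int Y_1\,{\rm D}W\geq0 .
\end{equation}
The non-atomic part of ${\rm D}W$ vanishes on $Z$ (Ref.~\onlinecite{AFP}, Proposition 3.92). A piece $]s_0,s_1[$ with $p=-1$ starts at a point $s_0\in Z$ and contributes $\frac45(W(s_1^-)-W(s_0^+))$. If $W(s_0^+)>0$, then $W(s_0^-)=0$, and the atom at $s_0$ cancels the negative term. The pieces with $p=1$ are symmetric, and the remaining atoms contribute non-negatively. This proves (\ref{side}).

We define two non-negative quantities, which do not depend on $q$:
$$\mathcal P=\int_{\partial U}\rho^2(1-Y\cdot\nu),\qquad\mathcal G=\frac1{30}\int\omega d^2\,ds+\frac1{10}\mathcal P .$$
Where $\nu_2<0$ we have $1-Y\cdot\nu\geq2Y_2|\nu_2|$. Hence
\begin{equation}\label{Pn}
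\mathcal P\geq(2-o(1))\int\omega\,Y_2\,n\,ds .
\end{equation}

\begin{prop}\label{UB}
Under the assumptions (\ref{hyp}), there is a number $c_2=c_0+o(1)$ such that
$$E(u)+\mathcal G\leq\int\omega\Big[e(g,q)+c_2a''+C\Big(a''^2+\frac TRa'^2+\frac{g^2}{R^4}+\mathbf 1_{\{g=y_0\}}\Big)\Big]ds .$$
\end{prop}

\noindent{\bf Proof.} We have $\partial_y\rho=(1+w)\rho$ and $\partial_s\rho=-(a'+pw)\rho$. By (\ref{div}) and (\ref{side}),
\begin{equation}\label{start}
E(u)+\mathcal P\leq\int\omega\,\mathcal E\,ds,\qquad\mathcal E(s)=\int_{S_s}\Sigma\,\sigma\,dt+2NY_1d,
\end{equation}
where
\begin{align}
\Sigma&=J\left((1+w)^2+|\mathbf v|^2-\lambda\right)+\frac{(a'+pw)^2}J+2Y_1(a'+pw)-Y_2\Big(2J(1+w)+\frac1R\Big)\nonumber\\
&=(1+p^2)w^2+2(1-Y_2+pY_1)w+1-\lambda-2Y_2+J|\mathbf v|^2+o(1+w^2).\label{dens}
\end{align}
Let $I=\int_0^Tv_{0,q}V\sigma$. We compare $\mathcal E$ with
$$L=e(g,q)-2Ia''-a'd+C\Big(a''^2+\frac TRa'^2+\frac{g^2}{R^4}\Big).$$
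Note that $L=o(1)$.

{\it Step 1. Full slices.} For $s\in Z$, let $\mathcal E^0$ be the value that $\mathcal E$ takes when $S_s=\,]0,T[$ and $\mathbf v=\mathbf v^0$. The terms containing $Y$ integrate to $pY_1-J_gY_2$, so that
$$\mathcal E^0=\int_0^T\Big[JF'^2+J(|\mathbf v^0|^2-\lambda)\sigma+\frac{(a'+pw)^2}J\sigma\Big]dt-\sqrt{J_g^2+p^2}.$$
We insert (\ref{vel}), and we use $J=1+\mathcal O(T/R)$ and $v-v_{0,q}=\mathcal O\big(|g|(1+t^2)/R^2\big)$. This gives
\begin{align*}
\mathcal E^0={}&e(g,q)-2Ia''+\int_0^T(a'+pw)^2\sigma+(a'^2-2a'p)\int_0^Tv_0^2\sigma-\big(\sqrt{1+p^2}-1\big)\\
&+\mathcal O\Big(a''^2+\frac TR(a'^2+d^2)+\frac{g^2}{R^4}\Big).
\end{align*}
Write $a'+pw=a'(1+w)+dw$ and note that $\int_0^T(1+w)\sigma=\frac12$. By Lemma~\ref{disk}(iv), the two integral terms add up to
$$\frac{a'^2}2+d^2\int_0^Tw^2\sigma+\mathcal O\Big(\frac{a'^2+d^2}R\Big).$$
By (\ref{hp2}), $\int_0^Tw^2\sigma\leq\frac14+o(1)$.

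For $|p|\leq1$, the difference $1+p^2/2-\sqrt{1+p^2}$ is at most $\min(0.086\,p^2,p^4/8)$. Separating the cases $|p|\geq20|a'|$ and $|p|<20|a'|$, we get
$$\sqrt{1+p^2}-1\geq\frac{a'^2}2+a'd+\frac25d^2-Ca'^4 .$$
Since $\frac25-\frac14>\frac17$, we conclude that $\mathcal E^0\leq L-d^2/7$.

{\it Step 2. Slices over $Z$.} For almost every $s\in Z$ we have $M=N$. So $S_s$ is obtained from $]0,T[$ by adding a subset of $\{t<0\}$ of mass $M_+$ and removing a set of the same mass. The constant $1-\lambda-2Y_2$ in (\ref{dens}) does not contribute to $\mathcal E-\mathcal E^0$.

Put $j=\sqrt{1+p^2}\leq\sqrt2$, so that $1-Y_2+pY_1=1-j+o(1)$. On the removed set, the other terms of (\ref{dens}) are at least
$$j^2w^2-2(j-1)w-o(1+w^2)\geq-(1-1/j)^2-o(1)\geq-0.09 .$$
On the added set $w=0$. With Lemma~\ref{kin} and $\xi^2\leq1$, we obtain
$$\mathcal E\leq L-d^2/7+2.1\,M_+ .$$

{\it Step 3. Slices outside $Z$ with $|p|=1$.} Here $Y_2=\frac35$ and $pY_1=-\frac45$. Hence $2NY_1d=-\frac85\bar N+o(1)$, and
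$$\Sigma=2w^2-\tfrac45w-\tfrac15-\lambda+J|\mathbf v|^2+o(1+w^2).$$
We apply Lemma~\ref{kin}. For $t>0$ we discard $-\frac45w-\frac15$, which is negative. Since $\bar\lambda\leq0$, what remains is non-negative up to $o(1+w^2)$, and we may integrate it over the whole of $]0,T[$. By (\ref{hp1}) and (\ref{hp2}),
\begin{align*}
\mathcal E&\leq\int_0^\infty\left(2(\varphi+\varphi')^2+(\bar v^2-\bar\lambda)\varphi^2\right)-\tfrac85\bar N+\big(2\xi^2-\bar\lambda-\tfrac15\big)M_++o(1)\\
&=\tfrac25\bar N+\tfrac12\bar\lambda\bar N-\tfrac14+\big(\tfrac95+\bar\lambda\big)M_++o(1)\\
&\leq-\tfrac1{20}+1.8\,M_++o(1).
\end{align*}
As $d^2=1+o(1)$, this gives $\mathcal E\leq L-d^2/30+1.8\,M_+$.

{\it Step 4. Conclusion.} On almost all remaining slices, $g=y_0$, $p=0$ and $Y=0$. There $\mathcal E\leq C$, by Lemma~\ref{kin} and $M_+\leq N$.

By (\ref{under}) and (\ref{Pn}), $\frac9{10}\mathcal P\geq(3.6-o(1))\int\omega Y_2M_+\,ds$. The coefficient $3.6\,Y_2$ exceeds $2.5$ in Step 2 and equals $2.16$ in Step 3. Hence $\frac9{10}\mathcal P$ absorbs all the terms in $M_+$.

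Finally, $-\int\omega a'd=\frac12\int\omega a''$. The proposition follows from (\ref{start}), with $c_2=\frac12-2I\to c_0$.\hfill$\Box$

\section{Localization of the boundary}\label{loc}

In this section we prove Theorem~\ref{PI}. We put $H=3T$ and $R_1=R-H$. The first lemma says that no part of $\Omega$ of height $H$ is more curved than a circle of radius $R_1$.

\begin{lem}\label{cap}
The domain $\Omega$ is contained in no closed disk of radius $R_1$. Moreover, for $z\in\mathbb R^2$ and $\varrho>0$, no union $U$ of components of $\Omega\setminus\overline{D(z,\varrho)}$ satisfies
$$\varrho+H\leq\sup_U|x-z|\leq R_1 .$$
\end{lem}

\noindent{\bf Proof.} Suppose that one of the statements fails, and let $x_0\in\partial\Omega$ be a farthest point of $\overline\Omega$, respectively of $\overline U$, from the center. We move the center away from $x_0$, along the line joining them, until their distance is $R_1$, and we take it as the origin. In the second case, $D_{R_1-H}$ contains $D(z,\varrho)$. In both cases we obtain a union $U$ of components of $\Omega\cap\{y>-2H\}$ such that $\sup_Uy=-H$ is attained at $x_0$.

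We first check that $|U\cap D(x_0,2)|\geq c$. Let $\chi$ be a fixed cut-off, equal to $1$ on $D_1$ and supported in $D_2$. Applying $E\geq0$ to $\mathbf 1_U\,\chi(x-x_0)\,e^{i\beta A_0(x_0)\cdot x}$ gives
$$\mathcal H^1\big(\partial U\cap D(x_0,1)\big)\leq C\,|U\cap D(x_0,2)|.$$
If $\partial\Omega$ leaves $D(x_0,1)$, the left side is at least $1$. Otherwise $U=\Omega$, and we conclude by the classical isoperimetric inequality.

Now we apply Proposition~\ref{UB} with $y_0=-H-T$ and $a=0$. We have $g\leq-H$, so Lemma~\ref{disk}(iii) gives $e(g,q)\leq-cT/R^2$. The lower bound on $|U\cap D(x_0,2)|$ and the constraint $M\leq N$ imply that $g\geq-H-C$ on a set of measure at least $c$. Hence $\int\omega\geq ce^{-2H}$, and
$$0\leq E(u)\leq e^{-2H}\left(-cTR^{-2}+CRe^{-2T}\right)<0 .$$
This is a contradiction.\hfill$\Box$\\

The rest of the section is geometric, and adapts the classical argument for the Pestov-Ionin theorem. Let $\delta(z)={\rm dist}(z,\partial\Omega)$. We shall use the elementary fact that a point interior to a shortest segment from $z$ to $\partial\Omega$ has a unique nearest point, namely the end of that segment.

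We call {\it lobe} a pair $(z,\Gamma)$, where $z\in\Omega$ and $\Gamma$ is a closed arc of the Jordan curve $\partial\Omega$ whose endpoints are two distinct nearest points of $z$. Its {\it region} $O\subset\Omega$ is the Jordan domain bounded by $\Gamma$ and by the two radii from $z$ to these endpoints. Its {\it height} is $\max_\Gamma|x-z|-\delta(z)$.

\begin{lem}\label{lobe}
If a lobe has height at least $2H$, then the closure of its region contains a point $z$ with $\delta(z)>R-3H$.
\end{lem}

\noindent{\bf Proof.} Consider the lobes of height at least $2H$ whose region is contained in the given one. Their arcs are subarcs of a fixed simple arc and have length at least $4H$. Hence they form a compact family, on which the area of the region is continuous. Let $(z,\Gamma)$ minimize this area, and let $O$ be its region.

We claim that its height is exactly $2H$. Suppose that it is larger. A farthest point $x_0$ of $\Gamma$ from $z$ divides $\Gamma$ into two closed arcs $\Gamma_1$ and $\Gamma_2$. Let $z'$ run through $\overline O$ along a small circle centered at $z$, from one radius to the other.

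When $z'$ is on a radius, its only nearest point is the end of that radius. When $z'\in O$, the fact recalled above shows that a shortest segment from $z'$ to $\partial\Omega$ meets neither $z$ nor the interior of a radius. So all nearest points of $z'$ lie on $\Gamma$, and they differ from $x_0$.

By connectedness, some $z'\in O$ has a nearest point on $\Gamma_1$ and another on $\Gamma_2$. The subarc between them contains $x_0$. It defines a lobe of height larger than $2H$ with a strictly smaller region, a contradiction. The claim is proved.

The set $O\setminus\overline{D(z,\delta(z))}$ is a union of components of $\Omega\setminus\overline{D(z,\delta(z))}$, on which $\sup|x-z|=\delta(z)+2H$. Lemma~\ref{cap} gives $\delta(z)+2H>R_1$.\hfill$\Box$\\

\noindent{\bf Proof of Theorem~\ref{PI}.} Let $z_0$ maximize $\delta$. It has two distinct nearest points, which define two lobes. If one of them has height at least $2H$, we apply Lemma~\ref{lobe}. Otherwise $\Omega\subset D(z_0,\delta(z_0)+2H)$, and we apply Lemma~\ref{cap}. In both cases $\delta(z_0)>R-3H=R-9\log^2R$.

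Suppose now that $|\Omega|\leq\pi(R+\Delta)^2$, with $H\leq\Delta\leq R/1000$. We have $|D(z,\varrho)\setminus D(z_0,\varrho)|\geq\varrho\min(|z-z_0|,\varrho)$. Comparing areas, we get for $3\leq K\leq31$ and $z\in\Omega$,
\begin{equation}\label{centers}
\delta(z)\geq R-K\Delta\quad\Longrightarrow\quad|z-z_0|\leq7(K+1)\Delta .
\end{equation}
Assume that some $x_0\in\partial\Omega$ satisfies $|x_0-z_0|>R+228\Delta$. For $\theta\in\mathbb R$, let $z=z_0+225\Delta e^{i\theta}$. Then $\delta(z)<R-31\Delta$ by (\ref{centers}), and $|x_0-z|\geq\delta(z)+2H$. A shortest segment from $z$ to $\partial\Omega$ avoids the disk $\overline{D(z_0,28\Delta)}$, because $\delta\geq R-31\Delta$ on this disk.

Fix a continuous determination of $\arg(x-z_0)$ on $\partial\Omega\setminus\{x_0\}$. If we continue the value $\theta$ along a shortest segment from $z$, we arrive at this determination plus $2\pi k$, for some $k\in\mathbb Z$. The sets of those $\theta$ for which a given $k$ occurs are closed and form a locally finite cover of $\mathbb R$. The shift $\theta\mapsto\theta+2\pi$ changes $k$ into $k+1$. So two of these sets meet, and some $z$ has two nearest points with different values of $k$.

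Of the two corresponding lobes, the one whose arc avoids $x_0$ has a boundary that winds around $z_0$. The other one has height at least $2H$, and the closure of its region is disjoint from $\overline{D(z_0,28\Delta)}$. Lemma~\ref{lobe} now contradicts (\ref{centers}) with $K=3$.\hfill$\Box$

\section{Proof of Theorem~\ref{main}}\label{end}

We suppose in addition to (\ref{seq}) that $|\Omega|=\pi R^2$, and we show that $\Omega$ is a disk. We take the barycenter of $\Omega$ as the origin. By Theorem~\ref{PI} with $\Delta=H$, it lies within $\mathcal O(T)$ of $z_0$, and $\partial\Omega\subset\{|y|\leq C_1T\}$ for some constant $C_1$.

We use the construction of Section~\ref{upper} with $y_0=-C_1T-1$ and $U=\Omega\cap\{y>y_0-2T\}$. Then $|g|\leq C_1T$, so the set $\{g=y_0\}$ is empty. Below, $\|\cdot\|$ is the norm of $L^2(ds)$.

\subsection{Choice of the amplitude}

The weight $e^{2g}$ would see only the outermost part of the boundary. We flatten it by means of the periodic solution $a_0$ of
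\begin{equation}\label{PB}
Ra_0''=1-\omega_0,\qquad\omega_0=e^{2(g-a_0)},
\end{equation}
which is the minimizer of the strictly convex functional $\int\big(\frac R2a_0'^2+a_0+\frac12e^{2(g-a_0)}\big)ds$.

The maximum principle gives $|a_0|\leq C_1T$. Together with $a_0''\leq1/R$, this gives $|a_0'|\leq C\sqrt{T/R}$. We integrate (\ref{PB}) over an interval of length one. Since $\log\omega_0$ is uniformly Lipschitz, we get $\omega_0\leq C\sqrt{TR}$, and hence $|a_0''|\leq C\sqrt{T/R}$. We choose
$$a=(1-\eta)a_0,\qquad\eta=T^{-2}.$$
This function satisfies (\ref{hyp}), and $\omega=\omega_0e^{2\eta a_0}=(1+o(1))\,\omega_0$. By (\ref{PB}),
\begin{gather*}
\int\omega a''=(1-\eta)\int e^{2\eta a_0}(1-Ra_0'')a_0''=-(1+o(1))\left(2\eta\|a_0'\|^2+R\|a_0''\|^2\right),\\
\int\omega_0a_0'^2=\|a_0'\|^2,\qquad\int\omega_0a_0''^2\leq C\sqrt{TR}\,\|a_0''\|^2 .
\end{gather*}
We measure the deviation from the disk by
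$$X=\mathcal G+2c_0\eta\|a_0'\|^2+c_0R\|a_0''\|^2 .$$
For any admissible $q$, Proposition~\ref{UB} becomes
\begin{equation}\label{star}
E(u)+(1-o(1))X\leq\int\omega\Big(e(g,q)+C\frac{g^2}{R^4}\Big)ds .
\end{equation}

\subsection{The domain is close to the comparison graph}

Let $\Omega_g=\{r<R+g\}$.

\begin{lem}\label{close}
We have $X\leq CT/R$, and $\omega\to1$ uniformly. Moreover, $\{t\geq1\}\subset\Omega$, and the symmetric difference of $\Omega$ and $\Omega_g$ has area at most $C\mathcal G$.
\end{lem}

\noindent{\bf Proof.} We have $\int\omega_0=2\pi R$, $e(g,q)\leq CT/R^2$ and $E(u)\geq0$. So (\ref{star}) gives $X\leq CT/R$. It follows that $\|\omega_0-1\|^2=R^2\|a_0''\|^2\leq CT$ and $\|(\sqrt\omega)'\|^2\leq CT/R$. Every interval of length $\sqrt R$ thus contains a point where $\omega=1+o(1)$, and the oscillation of $\sqrt\omega$ on it is $o(1)$. Hence $\omega\to1$ uniformly.

Let $k(s)$ be the number of endpoints $t_1\leq1$ of $S_s$. Call $s$ bad if $s\notin Z$ or $k(s)\geq1$. Outside $Z$ we have $d^2=1+o(1)$, and $k\leq Cn$ everywhere. By (\ref{under}), (\ref{Pn}) and the definition of $\mathcal G$,
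\begin{equation}\label{bad}
|\{s\text{ bad}\}|+\int(k+M_+)\,ds\leq C\mathcal G .
\end{equation}
For almost every other $s$, the conditions $M=N$ and $k=0$ force $S_s=\,]0,T[$.

Let $\Gamma=\partial\Omega\cap\{0<t\leq1\}$. Almost every ray which meets $\Gamma$ is bad and meets it in at most $1+2k$ points. Hence $\int_\Gamma|\nu_2|\leq C\mathcal G$. Since $1-Y\cdot\nu\geq\frac15-|\nu_2|$ and $\rho\geq c$ on $\Gamma$, we get $\mathcal H^1(\Gamma)\leq C\mathcal G=o(1)$.

The curve $\partial\Omega$ is connected and contains points with $t=0$, so it cannot reach $t=1$. This proves that $\{t\geq1\}\subset\Omega$. The last statement now follows from (\ref{bad}).\hfill$\Box$\\

We compare the areas and the barycenters of $\Omega$ and $\Omega_g$. Lemma~\ref{close} gives
\begin{equation}\label{modes}
\Big|\int g\,ds\Big|+\Big|\int ge^{i\theta}ds\Big|\leq C\Big(\mathcal G+\frac{\|g\|^2}R\Big).
\end{equation}
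On the Fourier modes of order at least two, Wirtinger's inequality holds with the constant $R^2/4$. We also have $\|g'\|^2\leq2\|a_0'\|^2+C\mathcal G$ and $\|g\|^2\leq CT^2R$. Therefore
\begin{equation}\label{wirt}
\frac{\|g\|^2}{R^2}\leq\Big(\frac12+o(1)\Big)\|a_0'\|^2+C\mathcal G\leq CT^2X .
\end{equation}

\subsection{Comparison with the disk}

We now give $u$ the winding number of the ground state of the disk: we choose $q$ such that $\phi_1(2\pi)=2\pi m$. Since $m=\beta R^2/2-q_0R$, this means
$$q\int_0^{2\pi}(R+g)\,d\theta-2\pi Rq_0=\beta\big(|\Omega_g|-|\Omega|\big).$$
By Lemma~\ref{close}, (\ref{modes}) and (\ref{wirt}), $|q-q_0|\leq CT^2X/R$. In particular $q$ is admissible. By Lemma~\ref{disk}(iii), the right side of (\ref{star}) is
$$e_0\int\omega+\frac{c_1}{R^2}\int\omega g+o(X).$$
We write $\omega=\omega_0+\omega_0(e^{2\eta a_0}-1)$. For the first part, (\ref{PB}), (\ref{modes}) and (\ref{wirt}) give
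$$\frac1{R^2}\int\omega_0g=\frac1{R^2}\int g+\frac1R\int a_0'g'=\mathcal O\Big(\frac{T^2X}R\Big).$$
For the second part, note that $\|a_0-g\|\leq C\|\omega_0-1\|=CR\|a_0''\|$. Hence, by (\ref{wirt}),
\begin{align*}
\frac{c_1}{R^2}\int\omega_0(e^{2\eta a_0}-1)g&\leq(2c_0+o(1))\,\eta\,\frac{\|a_0\|\,\|g\|}{R^2}\\
&\leq(2c_0+o(1))\,\eta\Big(\frac{3\|g\|^2}{2R^2}+C\|a_0''\|^2\Big)\leq\Big(\frac34+o(1)\Big)X .
\end{align*}
We have obtained
\begin{equation}\label{almost}
E(u)\leq e_0\int\omega\,ds-\frac X5 .
\end{equation}

It remains to remove the truncation error $e_0$. By (\ref{almost}), $X=\mathcal O(R^{-\infty})$. So $g$ and $a$ tend to zero uniformly, and $D_{R-2}\subset\Omega$. We restore the interior part of the ground state of the disk,
$$u_1=\big(1-\zeta((R-r)/T)\big)f(r)e^{im\theta}.$$
We have $\left(-(\nabla-i\beta A_0)^2-\lambda\right)u_1=\psi(r)e^{im\theta}$, where $\psi$ is real, supported in $\{T/2\leq R-r\leq T\}$, and $\mathcal O(R^{-\infty})$ in $L^2$. Since $F(R-r)e^{im\theta}+u_1$ is a ground state of $D_R$,
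$$0=2\pi Re_0+2\int F(R-r)\,\psi\,dx+E(u_1).$$
We subtract this identity from the expansion of $E(u+u_1)$ and use (\ref{almost}):
\begin{equation}\label{last}
E(u+u_1)\leq-\frac X5+e_0\int(\omega-1)\,ds+2\int\left({\rm Re}\,(ue^{-im\theta})-F(-y)\right)\psi\,dx .
\end{equation}

Let us show that the last two terms are $\mathcal O(R^{-\infty})X$. By (\ref{modes}) and (\ref{wirt}), the quantities $\|g\|^2$, $\|a\|^2$ and $\int g$ are $\mathcal O(R^CX)$. The identity $\int(\omega_0-1)=0$ gives $\int(g-a_0)=\mathcal O(\|g-a_0\|^2)$. Hence $\int a$ and $\int(\omega-1)$ are $\mathcal O(R^CX)$ as well.

By Lemma~\ref{close}, no interval of a slice ends in $[1,T[$. So $\tilde v=0$ on the connected set $\{t>1\}$, and we can take $\phi_3=0$ there. The phase $\phi=\phi_1-m\theta+\phi_2$ satisfies $\|\phi\|^2=\mathcal O(R^CX)$ on each circle in the support of $\psi$. On such a circle, Taylor's formula gives
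$${\rm Re}\,(ue^{-im\theta})-F(-y)=(g-a)F(-y)+gF'(-y)+\mathcal O\big(R^C(g^2+a^2+\phi^2)\big).$$
The integral of the right side with respect to $s$ is $\mathcal O(R^CX)$, as required.

Thus (\ref{last}) gives $0\leq E(u+u_1)\leq-X/6$, so that $X=0$. By (\ref{wirt}), $g=0$. By Lemma~\ref{close}, $\Omega$ differs from $D_R$ by a null set, and as it is a Lipschitz domain, $\Omega=D_R$. This proves Theorem~\ref{main}.\hfill$\Box$

\section{Conclusion}

For an attractive De\,Gennes condition and fields up to $\beta_1\gamma^2$, a large disk has a strictly lower nucleation temperature than every other simply connected sample of the same area. The oscillations of its energy with the flux do not interfere. Because the areas are equal, the trial function can be given the winding number of the disk at a negligible cost.

Two cases remain outside our analysis. The first is that of samples with $\gamma^2|\Omega|<\pi R_0^2$; our proof gives no numerical value for $R_0$ or $\beta_1$. The second is that of fields $B>\beta_1\gamma^2$, which includes the question of Fournais and Helffer for $\gamma=0$. There the boundary term is too weak for the proof of Proposition~\ref{UB}, and the gain due to roughness would have to come from the phase of the trial function.

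\end{document}
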